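\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\n}{\nabla}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ho}{\left(\tfrac{d}{dt}-\Delta\right)}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The sharp boundary condition for spacelike MCF]{Maximal Hypersurfaces with Boundary: the Sharp Condition for Long Time Existence of Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider spacelike mean curvature flow in Minkowski space $\R^{n+1}_1$, $n\geq2$, perpendicular to a timelike boundary with compact cross sections. We prove that all solutions exist for all time if and only if the second fundamental form of the boundary is nonnegative on null vectors. No barriers are assumed. A solution which does not escape to infinity subconverges to a maximal hypersurface, and it converges if the limit has nullity at most one or the boundary is analytic.
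\end{abstract}

\maketitle

\section{Introduction and notation}

This paper determines the timelike hypersurfaces $\Si\subset\R^{n+1}_1$, $n\geq 2$, inside which Mean Curvature Flow (MCF) with a perpendicular Neumann condition can always be run for infinite time. The flow is a natural way of producing maximal hypersurfaces. For the elliptic theory of these see Bartnik--Simon \cite{BS} and Bartnik \cite{Ba}. The parabolic method goes back to Ecker--Huisken \cite{EH}, and was developed by Ecker \cite{Ec} and Gerhardt \cite{Ge}.

The closest earlier result is due to Lambert \cite{La}. He assumes that $\Si$ has bounded curvature, that its shape operator has a smooth timelike eigenvector field satisfying a curvature inequality, that the enclosed region has a uniformly controlled foliation, and that comparison solutions confine the flow to a compact set. He obtains long time existence and subconvergence to a maximal hypersurface, with convergence if $A^\Si(\nu,\nu)>0$ on the boundary of the limit. Without comparison solutions, his results leave open whether the flow can reach infinity in finite time. Other work treats convex cones \cite{LaCone,KLS} and convex cylinders \cite{LL}. Recently Maniscalco \cite{Ma} solved the elliptic prescribed mean curvature problem in convex cylinders, and noted the lack of a gradient estimate without convexity.

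By a \emph{tube} we mean a closed connected domain $N\subset\R^{n+1}_1$ with smooth timelike boundary $\Si$ such that $N\cap\{x^0=0\}$ is compact. The regions in \cite{La} are tubes. We write $U$ for the interior of $N$ and $\mu$ for the outward unit normal. A \emph{slice} is a smooth, compact, connected, embedded spacelike hypersurface $M\subset N$ with $\partial M=M\cap\Si$. It is \emph{compatible} if its future unit normal $\nu$ is orthogonal to $\mu$ on $\partial M$. Starting from a compatible slice $M_0$, we look for slices $M_t=\mathbf F(M_0,t)$, $0\leq t<T$, with
\begin{equation}\label{MCF}
\begin{cases}
\frac{d\mathbf F}{dt}=H\nu&\text{on }M_0\times[0,T),\\
\mathbf F\in\Si,\quad\ip{\nu}{\mu}=0&\text{on }\partial M_0\times[0,T).
\end{cases}
\end{equation}
Our signs are $A(X,Y)=\ip{\on_X\nu}{Y}$, $H=\operatorname{tr}A$ and $A^\Si(X,Y)=\ip{\on_X\mu}{Y}$. The \emph{nullity} of a compatible maximal slice is the dimension of the space of solutions of
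\begin{equation}\label{Jacobi}
\Delta\phi=|A|^2\phi\ \text{ on }M,\qquad \n_\mu\phi=-A^\Si(\nu,\nu)\phi\ \text{ on }\partial M.
\end{equation}

Here $\on$, $\n$ and $\n^\Si$ are the connections of $\R^{n+1}_1$, $M_t$ and $\Si$. A \emph{frame} is a time oriented orthonormal affine coordinate system, with basis $e_0,\dots,e_n$. We write $|x|^2=\ip xx$, and $\|x\|$ for the Euclidean norm of the frame in use. Positive constants $c,C$ may change from line to line, and $a\simeq b$ means $cb\leq a\leq Cb$.

Our result is the following.

\begin{theorem}\label{main}
Let $N\subset\R^{n+1}_1$, $n\geq2$, be a tube.
\begin{enumerate}
\item[(i)] If $\Si$ satisfies Condition \ref{NC} below, then for every compatible slice $M_0$ the solution of \eqref{MCF} exists for $T=\infty$.
\item[(ii)] If $\Si$ does not satisfy Condition \ref{NC}, then for every $\e>0$ there is a compatible slice whose flow has maximal time $T\leq\e$. This flow stays in a compact set, and $\|\nu\|$ is unbounded as $t\to T$.
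\item[(iii)] In case (i), either $\max_{M_t}|x^0|\to\infty$ as $t\to\infty$, or there are $t_i\to\infty$ such that $M_{t_i}$ converges smoothly to a compatible maximal slice $M_\infty$. A flow which stays in a compact set has uniform bounds on all derivatives for $t\geq1$. The whole flow converges smoothly to $M_\infty$ if $\Si$ is real analytic or if $M_\infty$ has nullity at most one. The latter holds whenever $A^\Si(\nu,\nu)\geq0$ on $\partial M_\infty$.
\end{enumerate}
\end{theorem}

We do not decide whether the whole flow must converge when $\Si$ is only smooth and the nullity is at least two.

The proof is arranged as follows. Section \ref{RP} reduces \eqref{MCF} to a scalar equation. Section \ref{GE} gives a gradient estimate on compact sets. In Section \ref{CF} we build a comparison function from light rays, and use it to bound from below the time the flow needs to cross certain thin regions. In Section \ref{HE} we show that a flow reaching infinity in finite time would cross such regions too quickly, which proves (i). Parts (ii) and (iii) are proved in Sections \ref{LS} and \ref{CT}.

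\begin{assumption}[Null convexity]\label{NC}
$A^\Si(k,k)\geq0$ for every null vector $k$ tangent to $\Si$.
\end{assumption}

In causality theory this is known as light convexity, see \cite{CGS,HS}. The curvature inequality in \cite{La} is $A^\Si(W_I,W_I)+A^\Si(V,V)\geq0$ for an orthonormal eigenbasis $V,W_1,\dots,W_{n-1}$ with $V$ timelike. Expanding $k$ in this basis shows that it implies Condition \ref{NC}.

\begin{example}
The tube $\{|x|^2+(x^0-x^1)^2\leq1\}$ is null convex, but its shape operator has no timelike eigenvector where $x^0=x^1$. A cylinder $\R\times\overline\Omega$ is null convex exactly when $\Omega$ is convex. So singularities occur in every nonconvex cylinder, although horizontal planes confine every flow.
\end{example}

\begin{remark}
Part (i) is false for $n=1$. Condition \ref{NC} is then empty, and the grim reaper example of \cite[Section 1]{La} reaches infinity in finite time.
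\end{remark}

\section{Rewriting the problem}\label{RP}

Near $\Si$ we use Fermi coordinates $(y,d)\mapsto y-d\mu(y)$. The level sets of $d$ have metric $g_d=g_0-2dA^\Si+O(d^2)$. Project $e_0$ to $T\Si$, normalise its $e_0$ component to be $1$, and extend it independently of $d$. Patching with $e_0$ gives a future timelike field $V$ on $N$ with $\frac12\leq V^0\leq2$, whose flow preserves $\Si$ and $\mu$. This field is complete, so $N\cong(N\cap\{x^0=0\})\times\R$ and $x^0$ is proper on $N$.

Projection along $V$ makes any slice a finite cover of $N\cap\{x^0=0\}$. The sheets are ordered by height, so there is only one. Hence every point of $N$ lies above, on or below a given slice. A future causal curve in $N$ can cross a slice only upwards, and so meets it at most once.

\begin{prop}\label{standard}
Every compatible slice generates a unique solution of \eqref{MCF} on a maximal interval $[0,T)$, smooth for $t>0$. A solution which starts below another stays below it. If on $[t_0,t_1)$ a solution lies in a compact set $K$ and $\|\nu\|\leq C$, then all its derivatives are bounded on $[t_0+\e,t_1)$ in terms of $K$, $C$ and $\e$, and it extends past $t_1$ if $t_1<\infty$.
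\end{prop}

\begin{proof}
Write $M_t$ as a graph over a compatible slice along the flow of $V$. As this flow preserves $\mu$, \eqref{MCF} becomes
\[u_t=g^{ij}(x,u,Du)D^2_{ij}u+b(x,u,Du),\qquad\n_\mu u=0 .\]
This is uniformly parabolic while $u$ and $\nu$ are bounded, so the standard quasilinear theory applies; see \cite{Li}, \cite{St} and \cite[Sections 2 and 3]{La}.
\end{proof}

We call a function $f$ \emph{temporal} if $-\on f$ is future timelike.

\begin{lemma}\label{temporal}
On a compact subset of $N$, any smooth temporal function is a uniform limit of smooth temporal functions $\tilde f$ with $\on_\mu\tilde f=0$ on $\Si$.
\end{lemma}

\begin{proof}
Put $\tilde f(y,d)=f(y,\beta(d))$, where $\beta=0$ near $0$, $\beta(d)=d$ for $d\geq\e$, and $0\leq\beta'\leq1+\e$. Then $|\on\tilde f|^2\leq|\on f|^2+O(\e)$ and $V\tilde f=Vf+O(\e)$.
\end{proof}

In particular, taking level sets, there are compatible slices arbitrarily close to each $N\cap\{x^0=h\}$.

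\section{Evolution equations and gradient estimates}\label{GE}

We use the following standard identities, see \cite{EH} and \cite[Section 4]{La}. For an ambient function $f$,
\begin{equation}\label{evol}
\ho f=-\operatorname{tr}_{M_t}\on^2f,\qquad\ho\nu=-|A|^2\nu,\qquad\tfrac d{dt}\Vol(M_t)=\int_{M_t}H^2 .
\end{equation}
Also $A(\mu,W)=-A^\Si(\nu,W)$ for $W$ tangent to $\partial M_t$. The interior part of the next proof follows Gerhardt \cite{Ge}.

\begin{prop}\label{grad}
Suppose Condition \ref{NC} holds and $M_t$ lies in a compact set $K$ for $t_0\leq t\leq t_1$. Then $\|\nu\|^2\leq C(K)\big(1+(t-t_0)^{-1}\big)$ for $t_0<t\leq t_1$.
\end{prop}

\begin{proof}
Let $\hat V$ be the unit vector along $V$ and $v=-\ip{\hat V}{\nu}\simeq\|\nu\|$. At the boundary write $\nu=v\hat V+\sqrt{v^2-1}\,e$ with $e\in T\Si$ a unit vector orthogonal to $\hat V$. Then $\nu=vk+O(v^{-1})$ for the null vector $k=\hat V+e$, and so $A^\Si(\nu,\nu)\geq-C$. Since $\hat V^\top=\hat V-v\nu$ is tangent to $\partial M_t$,
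\[\n_\mu v=A^\Si(\nu,\hat V)-vA^\Si(\nu,\nu)-\ip{\on_\mu\hat V}{\nu}\leq Cv .\]
Choose a smooth function $\zeta$ on $N$ with $\on_\mu\zeta<-C$. By Lemma \ref{temporal} choose a temporal function $u\geq0$ on $K$ with $\on_\mu u=0$. Then for any $\lambda\geq1$ the function $f=\log v+\zeta+e^{\lambda u}$ has no maximum on $\partial M_t$.

In the interior, \eqref{evol} gives $\ho v\leq-|A|^2v+C|A|v^2+Cv^3$. Moreover $p:=|\n\log v|\leq a:=|A|+Cv$. Hence, for some constant $C_1$,
\begin{align*}
\ho\log v&\leq p^2-a^2+C_1av+Cv^2\\
&=C_1pv-(a-p)(a+p-C_1v)+Cv^2\leq C_1pv+Cv^2 .
\end{align*}
We have $cv^2-C\leq|\n u|^2\leq Cv^2$. At a spatial maximum of $f$ it follows that $p\leq C\lambda e^{\lambda u}v$, and
\[\tfrac d{dt}f\leq e^{\lambda u}\big(C\lambda v^2-\lambda^2(cv^2-C)\big).\]
Fix $\lambda$ large. Then $m(t)=\max_{M_t}f$ satisfies $m'\leq-ce^{2m}$ whenever $m\geq C$, which gives the claim.
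\end{proof}

\section{Comparison functions}\label{CF}

In this section and the next we assume Condition \ref{NC}.

\begin{definition}
Let $\mathcal N$ be the set of pairs $(p,x)\in U\times N$ such that $x-p$ is future null or zero. For $(p,x)\in\mathcal N$, we say that $x$ \emph{sees} $p$ if the segment $[p,x]$ lies in $N$.
\end{definition}

The next lemma is a form of the known equivalence between infinitesimal and geometric light convexity, compare \cite{CGS,HS}.

\begin{lemma}\label{rays}
If $x$ sees $p$, then $[p,x)\subset U$, and $\ip{x-p}{\mu}>0$ if $x\in\Si$. The pairs for which $x$ sees $p$ form an open and closed subset of $\mathcal N$.
\end{lemma}

\begin{proof}
Among pairs consisting of a point and a nonzero null vector $k$, the equations $d=0$, $\on_kd=0$ have independent differentials, because $n\geq2$. Where they hold, $\on^2d(k,k)=-A^\Si(k,k)\leq0$. So along a null segment in $N$ near $\Si$ we have $d\geq0$ and $d''\leq C(d+|d'|)$. If $d=d'=0$ at some point, Gronwall's inequality for $d+\max(d',0)$, applied in each direction, gives $d\equiv0$. Thus a null segment in $N$ which meets $U$ is nowhere tangent to $\Si$. This proves the first statement and openness. Closedness holds because $N$ is closed.
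\end{proof}

Let $I(x)=x/|x|^2$ on $\{|x|^2>0\}$. This is a conformal involution which preserves time orientation, and $|Ix-Iy|^2=|x-y|^2/(|x|^2|y|^2)$. For $a\in e_0^\perp$ write $a=(a^1,a^\perp)$, and put $\mathcal A_\rho=\{a\in e_0^\perp:|a^1|\leq1,\ |a^\perp|\leq\rho\}$.

\begin{definition}
A \emph{plate} of size $\ell>0$ and thickness $\rho\in(0,\frac14]$ is a set which, in some frame and for some $b\in e_0^\perp$ with $10\leq|b|\leq11$, is the union of the timelike curves
\[\gamma_a(s)=\ell\,I(b+a+se_0),\qquad a\in\mathcal A_\rho,\quad|s|\leq6 .\]
\end{definition}

The point of the next estimate is that the thickness enters only logarithmically.

\begin{prop}\label{cross}
Suppose a plate lies in $U$ and above $M_{t_0}$, and that $\gamma_0(3)$ lies on or below $M_{t_1}$, where $t_1>t_0$. Then $t_1-t_0\geq c(n)\,\ell^2/\log^2\rho$.
\end{prop}

\begin{proof}
By scaling let $\ell=1$. Constants depend only on $n$. Let $G$ be the closed set of points of $N$ which see some $\gamma_0(s)$ with $|s|\leq3$. Since $|a|<2$, the point $\gamma_0(s)$ lies chronologically between $\gamma_a(s-2)$ and $\gamma_a(s+2)$. So for $x$ near $G$ there is a unique $\tau_a(x)$ such that $X_a=x-\gamma_a(\tau_a(x))$ is future null or zero. It is continuous in $(a,x)$, and $|\tau_a-\tau_0|<2$. By Lemma \ref{rays}, each $x\in G$ sees all the points $\gamma_a(\tau_a(x))$, and $G\cap\{|\tau_0|<3\}$ is open in $N$.

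Let $\Lambda=4\log(1/\rho)$, and let $\chi$ be the probability measure on $\mathcal A_\rho$ with density proportional to $e^{-\Lambda|a^1|}$. In the spirit of Geroch's time function \cite{Gr}, define
\[\Phi(x)=\int\tau_a(x)\,d\chi(a).\]

\emph{Step 1: derivatives.} Put $r_a=-\ip{X_a}{\dot\gamma_a}\simeq\|X_a\|$ and $k_a=X_a/r_a$. Differentiating $|X_a|^2=0$ twice gives, where $X_a\neq0$,
\begin{equation}\label{dtau}
\on\tau_a=-k_a,\qquad-\on^2\tau_a(e,e)=\frac{|e+\ip{k_a}{e}\dot\gamma_a|^2}{r_a}-\ip{k_a}{\ddot\gamma_a}\ip{k_a}{e}^2 .
\end{equation}
Fix a small $c_0$ and let $S(x)=\{a:\|X_a\|<c_0/\Lambda\}$. If $S(x)\neq\emptyset$, then $x=I(b+\xi+se_0)$ with $\xi\in e_0^\perp$, and $|\xi-a|\leq C\|X_a\|\leq1/\Lambda$ for $a\in S(x)$. In these coordinates
\begin{equation}\label{near}
\tau_a=s-|\xi-a|\qquad\text{for all }a\in\mathcal A_\rho.
\end{equation}
As $\chi$ has bounded density and $n\geq2$, we conclude that $\Phi$ is $C^2$ and may be differentiated twice under the integral. By \eqref{dtau} and Lemma \ref{rays},
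\begin{equation}\label{bdry}
\on_\mu\Phi<0\quad\text{on }G\cap\Si .
\end{equation}

\emph{Step 2: $\ho\Phi\leq C\Lambda^2$ at critical points of $\Phi|_{M_t}$ in $G$.} At such a point $\int k_a\,d\chi=\lambda\nu$ for some $\lambda>0$. Since $k_a^0\simeq1$, we have $\|\nu\|\simeq1/\lambda$, and so $\lambda\leq C$. The numbers $\kappa_a=-\ip{k_a}{\nu}=|k_a^\top|$ satisfy $\int\kappa_a\,d\chi=\lambda$ and $\kappa_a\leq C/\lambda$, so $\int\kappa_a^2\,d\chi\leq C$. Also $\ip{k_a^\top}{\dot\gamma_a}=-1-\kappa_a\ip{\dot\gamma_a}{\nu}$. Tracing \eqref{dtau} over $M_t$ therefore gives
\begin{equation}\label{speed}
\ho\Phi\leq C+C\int\frac{1+\kappa_a/\lambda}{\|X_a\|}\,d\chi\leq C\Lambda+\frac C{\lambda^2}\int_{S(x)}\frac{d\chi}{\|X_a\|}.
\end{equation}
We may assume $S(x)\neq\emptyset$ and, as the two signs are treated alike, $\xi^1\geq0$. On $S(x)$ the density of $\chi$ is at most $C\Lambda\rho^{1-n}e^{-\Lambda\xi^1}$. Integrating first in $a^1$,
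\begin{equation}\label{upper}
\int_{S(x)}\frac{d\chi}{\|X_a\|}\leq C\Lambda e^{-\Lambda\xi^1}\rho^{1-n}\int_{|a^\perp|\leq\rho}\log\frac{2}{|\xi^\perp-a^\perp|}\,da^\perp\leq C\Lambda^2e^{-\Lambda\xi^1}.
\end{equation}
Put $\omega_a=(\xi-a)/|\xi-a|$. By \eqref{near} and the conformality of $I$,
\[\lambda^2\simeq1-\Big|\int\omega_a\,d\chi\Big|^2=\frac12\iint|\omega_a-\omega_{a'}|^2\,d\chi(a)\,d\chi(a').\]
Suppose $\xi^1\leq\frac12$. The set $\{1\leq\Lambda(a^1-\xi^1)\leq2\}$ has measure at least $ce^{-\Lambda\xi^1}$. On it $\omega_a^1\leq-c$, because $|\xi^\perp-a^\perp|\leq\Lambda^{-1}+2\rho\leq C/\Lambda$. The set $\{a^1\leq0\}$ has measure $\frac12$, and on it $\omega^1_a\geq0$. Hence $\lambda^2\geq ce^{-\Lambda\xi^1}$.

Suppose $\xi^1>\frac12$. For each $a^1\leq0$ the map $a^\perp\mapsto\omega_a$ is uniformly bi-Lipschitz. So $\lambda^2\geq c\rho^2=ce^{-\Lambda/2}\geq ce^{-\Lambda\xi^1}$ again. Now \eqref{speed} and \eqref{upper} complete the step.

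\emph{Step 3: the maximum principle.} We may take $t_1$ to be the first time after $t_0$ with $\gamma_0(3)\in M_{t_1}$. Then $M_{t_0}\cap G=\emptyset$, and $\tau_0<3$ on $M_t\cap G$ for $t_0\leq t<t_1$. Where $\tau_0=-3$ we have $\Phi\leq-1$. By \eqref{bdry} and Step 2,
\[\Phi\leq-1+C\Lambda^2(t-t_0)\quad\text{on }M_t\cap G,\qquad t_0\leq t<t_1 .\]
As $t\to t_1$, $M_t$ meets $\gamma_0$ at points tending to $\gamma_0(3)$, where $\Phi\geq1$. Thus $C\Lambda^2(t_1-t_0)\geq2$.
\end{proof}

\section{Height estimates}\label{HE}

With Propositions \ref{standard} and \ref{grad}, the following proves Theorem \ref{main}(i).

\begin{prop}\label{height}
If $T<\infty$, then $x^0$ is bounded on $\bigcup_{t<T}M_t$.
\end{prop}

Suppose for the rest of the section that this fails. After reflecting and scaling, $x^0$ is unbounded above and $\Vol(M_0)=1$. Let $P$ be the set of points of $N$ lying below some $M_t$. For $t_0<T$ let $h(t_0)$ be the maximum of $x^0$ on $\bigcup_{t\leq t_0}M_t$. By Proposition \ref{cross},
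\begin{equation}\label{star}
\text{every plate in }U\cap P\cap\{x^0>h(t_0)\}\text{ satisfies }\ c\,\ell^2/\log^2\rho\leq T-t_0 .
\end{equation}
We contradict this for $t_0$ close to $T$.

\begin{lemma}\label{noray}
$U\cap\overline P$ contains no future null ray.
\end{lemma}

\begin{proof}
If a future causal curve in $U$ ends in $\overline P$, then it lies in $\overline P$, as we see by translating it slightly. Also, interior points of $U\cap\overline P$ have points of $P$ just to their future, and so belong to $P$.

Suppose there is such a ray. After a dilation, choose null coordinates $(x^-,x^+,z)$ with $|x|^2=-x^-x^++|z|^2$ such that the ray is $\{(0,s,0):s\geq0\}$ and $\{|x^-|,|x^+|,|z|\leq2\}\subset U$. Let $|z|\leq1$. For $j\geq1$ the point $(0,j,0)$ sees $0$, so by Lemma \ref{rays} it sees $(-|z|^2/j,0,z)$. Letting $j\to\infty$ and using Lemma \ref{rays} again, the ray $\{(0,s,z):s\geq0\}$ lies in $U\cap\overline P$.

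Fix $s_1>1$ and a unit vector $e\in\R^{n-1}$. For $1\leq s\leq s_1$ set
\[\Gamma(s)=(s_1^{-1}-s^{-1},\,s,\,z),\qquad p_\pm(s)=(s_1^{-1}-2s^{-1},\,0,\,z\pm e)\in U .\]
The curve $\Gamma$ is future timelike, and the vectors $\Gamma-p_\pm$ are future null with average $s\dot\Gamma$. The point $\Gamma(s_1)\in U$ sees $(0,0,z)$. Hence it sees $(-\vartheta^2/s_1,0,z+\vartheta e)$ for $|\vartheta|\leq1$, and in particular it sees $p_\pm(s_1)$. Suppose $\Gamma$ meets $\Si$, and let $s$ be the largest parameter at which it does. Then $\ip{\dot\Gamma}{\mu}\leq0$ there. But by Lemma \ref{rays}, $\Gamma(s)$ sees $p_\pm(s)$, so $\ip{\dot\Gamma}{\mu}>0$. Thus $\Gamma\subset U$, and therefore $\Gamma\subset\overline P$.

It follows that $U\cap P$ contains the open set $\{x^+>1,\ -1<x^-x^+<0,\ |z|<1\}$. Choose any plate in this set. Its images under the boosts $(x^-,x^+)\mapsto(x^-/j,jx^+)$ remain in the set, have the same size and thickness, and tend to future infinity. This contradicts \eqref{star}.
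\end{proof}

Fix a future timelike field $V'$ on $N$, with $e_0$ component $1$, which points strictly outwards on $\Si$. Its backward integral curves enter $U$ at once and remain there. Those starting in $\{x^0\geq1\}$ all meet a fixed compact set $K_0\subset U\cap\{x^0=0\}$.

\begin{lemma}\label{global}
\begin{enumerate}
\item[(a)] $P=N$, and $\min_{M_{t_i}}x^0\to\infty$ for some sequence $t_i\to T$.
\item[(b)] Given $h$, if $y\in N$ and $y^0$ is large, then $y-x$ is future timelike for every $x\in N\cap\{x^0\leq h\}$.
\item[(c)] Each $p\in U$ is seen from some point of each integral curve of $V$ in $U$.
\item[(d)] $U$ meets every null line in an interval, and $|x-y|^2\geq0$ for any two points of a slice.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset U$ be compact and connected. We make two observations.

First, the points of $P\cup\bigcup_tM_t$ which see a point of $K$ form a bounded set. Otherwise the corresponding segments subconverge to a future null ray in $\overline P$ starting in $K$. It lies in $U$ by Lemma \ref{rays}, contradicting Lemma \ref{noray}.

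Second, let $\gamma$ be a backward integral curve of $V$ or $V'$ from $x$ which meets $K$, and suppose that $x$ sees no point of $K$. Then every point of $K$ is seen from a point of $\gamma\setminus\{x\}$. Indeed, the points of $K$ with this property form a nonempty closed set, which is open in $K$ by Lemma \ref{rays}.

Given $h$, choose $K\supset K_0$ so that every point of $N\cap\{x^0\leq h\}$ is joined to $K$ by a future timelike curve in $N$. This can be done by following $V$ up to height $h$ and then an inward pointing timelike field for unit time. Take $x_i\in M_{t_i}$ with $x^0_i\to\infty$. By the two observations, applied with $V'$, the set $K$ lies below $M_{t_i}$ for large $i$. Hence so does $N\cap\{x^0\leq h\}$, which proves (a).

The first observation now applies to all of $N$. The second then gives (b), using $V'$, and (c), using $V$ and a set $K$ which contains $p$ and meets the curve.

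A timelike curve meets the future light cone of $p$ at most once. So by (c), if $p,x\in U$ and $x-p$ is future null, then $x$ sees $p$. If instead $x-p$ is future timelike, (c) gives a future causal curve in $U$ from $p$ to $x$, so $p$ and $x$ are not on a common slice. This proves (d).
\end{proof}

Fix $t_0<T$ and let $h=h(t_0)$. By (a) we may choose $M=M_{t_i}$ so that the conclusion of (b) holds for every $y\in M$. By \eqref{evol}, $\Vol(M)\geq1$. We use this volume to find a plate. Constants now depend only on $n$.

\begin{lemma}\label{scale}
There are $\ell\geq c$ and a frame whose origin lies in $M\cap U$ such that, after dilation by $1/\ell$, the following holds. Some Euclidean ball $B$ of radius $r=r(n)$ satisfies
\[\eta:=\Vol(M\cap B)\geq c\,\ell^{-n-1},\]
and on the concentric ball $2B$ we have $|x|^2\geq\frac18$ and $\|x\|\leq C$.
\end{lemma}

\begin{proof}
For compact $E\subset M$ let $\ell(E)=\max_{x,y\in E}|x-y|$. If $\ell(E)=0$, then $E$ lies in a null line and has no volume. If $\ell(E)>0$, choose a frame in which the Euclidean diameter of $E$ is at most twice its infimum over all frames. We claim that this diameter is at most $C\ell(E)$. Otherwise, after translating and scaling, a sequence of such sets converges to a set of Euclidean diameter $1$ whose points are pairwise null separated. This limit lies in a null line, so a fixed boost reduces its diameter below $\frac14$, contradicting the choice of frames. Since $M$ projects injectively to $e_0^\perp$ with Jacobian $\nu^0\geq1$, we get $\Vol(E)\leq C\ell(E)^n$.

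Put $E_0=M$, $\ell_j=\ell(E_j)$ and
\[E_{j+1}=\{x\in E_j:|x-y|\leq\ell_j/2\text{ for all }y\in E_j\},\]
stopping if the volume becomes zero. Then $\ell_{j+1}\leq\ell_j/2$. Therefore $\sum_j\Vol(E_j\setminus E_{j+1})\geq1$ and $\sum_j\min(\ell_j,\ell_j^{-1})\leq4$. So for some $j$, with $\ell=\ell_j$,
\[C\ell^n\geq\Vol(E_j\setminus E_{j+1})\geq\tfrac14\min(\ell,\ell^{-1}).\]
As $n\geq2$, this gives $\ell\geq c$, and the volume is at least $c/\ell$.

Use the frame chosen for $E_j$ and dilate by $1/\ell$. Cover $E_j\setminus E_{j+1}$ by boundedly many balls of a small radius $r$ centred in it, and let $B$ be one containing the most volume. Its centre is at distance greater than $\frac12$ from some $y\in E_j$. Take as origin a point of $M\cap U$ close to $y$.
\end{proof}

We work in these dilated coordinates.

\begin{lemma}\label{ball}
$U\cap2B$ contains a Euclidean ball of radius $c\eta^2$.
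\end{lemma}

\begin{proof}
Let $\gamma$ be the backward integral curve of $V'$ from $0$. It avoids $2B$. Each $x\in M\cap B\cap U$ is spacelike to $0$, so by (b) and (d) it sees a unique point $\gamma(\tau(x))$. The null field $X=x-\gamma(\tau(x))$ has $\|X\|\geq r$ at such points, and $\operatorname{div}X=n+1-\ip{\dot\gamma}{\on\tau}=n$ by the first formula in \eqref{dtau}. Consider the map
\[(x,s)\mapsto x-sX(x),\qquad x\in M\cap B\cap U,\quad0<s<r/(2\|X\|).\]
It takes values in $U\cap2B$. It is injective, because the image point determines its null ray from $\gamma$, and a null segment in $U$ meets $M$ at most once. Its Jacobian is $(1-s)^{n-1}|\ip X\nu|\geq c\|X\|/\nu^0$. Since $\int_{M\cap B}\nu^0\leq C$, the Lebesgue measure of $U\cap2B$ is at least
\[c\int_{M\cap B}\frac1{\nu^0}\geq c\eta^2 .\]

Fix a basis of null vectors $k_0,\dots,k_n$. Put $U_0=U\cap2B$ and $U_{j+1}=U_j\cap(U_j-\e k_j)$. By (d) each $U_j$ meets null lines in intervals. So each step removes measure at most $C\e$, and $[x,x+\e k_j]\subset U_j$ for $x\in U_{j+1}$. For $\e=c\eta^2$ the set $U_{n+1}$ is nonempty, and hence $U_0$ contains a parallelepiped with edges $\e k_j$.
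\end{proof}

\begin{proof}[Proof of Proposition \ref{height}]
Let $B_{4\e}(z)$ be the ball from Lemma \ref{ball}. By (c), the forward integral curve of $V$ from $z+2\e e_0$ meets the future light cone of $0$ at a point $q\in U$. By (b), the backward integral curve of $V'$ from $z-2\e e_0$ meets the past light cone of $0$ at a point $p\in U$. For $x\in B_\e(z)$ we have $|x-p|^2\leq0$ and $|x-q|^2\leq0$. This says that $I(B_\e(z))$ is contained in
\[Q=\{\xi:\ |\xi|^2>0,\ I\xi\in U,\ 2\ip\xi p\geq1,\ 2\ip\xi q\geq1\}.\]
So $Q$ contains a Euclidean ball of radius $c\eta^2$ about $\zeta=Iz$, and $|\zeta|\simeq1$.

Let $\xi\in Q$ and $s\geq0$. The point $q'=q/(2\ip\xi q)$ lies in $[0,q]\subset U$ and is null separated from $I\xi$. Moreover
\[I(\xi+sq)=\frac{\xi+sq}{|\xi|^2+2s\ip\xi q}\in[I\xi,q'],\]
and this segment lies in $U$ by (d). As $\ip pq\geq0$, we find $\xi+sq\in Q$. In the same way $\xi+sp\in Q$.

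The vectors $p$ and $q$ are independent, since they have opposite time orientations and positive products with $\zeta$. Choose a new frame with the same origin in which $q$ and $p$ are positive multiples of $e_1+e_0$ and $e_1-e_0$. After a boost in this plane, $\zeta^0=0$ and $\zeta^1>0$. After a bounded dilation, $|\zeta|=1$. We have shown that
\[Q+\{s_1e_1+s_0e_0:|s_0|\leq s_1\}\subset Q .\]

Take $\rho=c\,\ell^{-2n-2}\leq\frac14$ with $c$ small, and let $a\in\mathcal A_\rho$. Choose $\vartheta$ so that $a^\perp+\vartheta e_0$ is orthogonal to the time axis of the old frame. Then $|\vartheta|\leq\rho$, and the old Euclidean norm of this vector equals its Minkowski norm, which is at most $\rho$. Thus $\zeta+a^\perp+\vartheta e_0\in Q$, and so
\[\zeta+10e_1+a+se_0\in Q\qquad\text{for }|s|\leq6 .\]
Applying $I$ and undoing the dilations, we obtain a plate in $U$ of size $\simeq\ell$ and thickness $\rho$. Its points are spacelike to a point of $M$, so by (b) it lies in $\{x^0>h\}$ in the original frame. It lies in $P$ by (a). Now \eqref{star} and $\ell\geq c$ give
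\[T-t_0\geq c\,\ell^2/\log^2(c\,\ell^{-2n-2})\geq c(n).\]
Since $t_0<T$ was arbitrary, this is a contradiction.
\end{proof}

\section{Loss of spacelikeness}\label{LS}

Now suppose $A^\Si(k,k)<0$ for a future null vector $k\in T_o\Si$. We choose initial data which nearly contain a null curve in $\Si$, and force an earlier point of this curve down and a later point up.

Call a smooth function $\tau$ near $o$ \emph{optical} if $\tau(o)=0$, $\tau$ is independent of $d$, and on $\Si$ the field $L=-\on\tau$ is future null with $A^\Si(L,L)<0$. Solving the eikonal equation on $\Si$ by characteristics gives an optical function with $L(o)=k$. For any optical function,
\[\sigma:=-|L|^2=-2A^\Si(L,L)\,d+O(d^2)\]
is a defining function for $\Si$, positive in $U$. Choose $\theta$ with $L\theta=1$ and $\theta(o)=0$, and write $\theta_\pm=\max(\pm\theta,0)$. For a constant $B$ define
\begin{equation}\label{w}
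\Psi=\tau-w,\qquad w=\tfrac1{32}\theta^{16}+\theta_+^{13}\sigma-\theta_-^3\big(\sigma+|\theta|^{15}\big)^{5/3}-B\sigma^2 .
\end{equation}
This function is $C^1$ up to $\Si$ and $C^2$ in $U$.

\begin{lemma}\label{push}
If $B$ is large, then $o$ has a neighbourhood in $N$ in which the following holds for every solution of \eqref{MCF}. The function $\Psi|_{M_t}$ has no local maximum on $\partial M_t$, and $\ho\Psi\leq-2$ at its interior critical points.
\end{lemma}

\begin{proof}
At a local maximum on $\partial M_t$, $\n^\Si\Psi$ is a multiple of $\nu$ and $\on_\mu\Psi\geq0$. If $\theta\geq0$, then $\n^\Si\Psi$ is nonzero with squared length $\theta^{15}+O(\theta^{30})\geq0$. If $\theta<0$, then $\on_\mu\Psi=\frac53|\theta|^{13}\on_\mu\sigma+O(|\theta|^{15})<0$. Both are impossible.

In the interior put $Z=-\on\Psi=L+\on w$ and $\alpha=|\on\sigma|^2\geq c$. Below, constants are independent of $B$, and the symbol $o(\cdot)$ refers to $(\theta,\sigma)\to0$ with $B$ fixed. We may assume that $w_\theta,w_\sigma,w_{\theta\theta},w_{\theta\sigma}$ are bounded by $1$. As $L$ is tangent to $\Si$, both $L\sigma$ and $LL\sigma$ are $O(\sigma)$. Thus
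\[\delta:=-|Z|^2=\sigma-2w_\theta+O(\sigma|w_\sigma|+w_\theta^2+w_\sigma^2).\]
At a critical point $\delta>0$ and $\nu=Z/\sqrt\delta$. By \eqref{evol} we must show that
\[\mathcal Q:=\delta\,\overline\Delta\Psi+\on^2\Psi(Z,Z)\geq2\delta,\]
where $\overline\Delta$ is the wave operator. Differentiating $\sigma=-|\on\tau|^2$ gives $\on^2\tau(L,\cdot)=\frac12d\sigma$ and $\on_LL=-\frac12\on\sigma$. Hence $\on^2\sigma(L,L)=\frac\alpha2+O(\sigma)$. With
\[E=\sigma+|w_\theta|+w_\sigma^2+|w_{\theta\theta}|+|w_{\theta\sigma}w_\sigma|,\]
the chain rule gives
\begin{align*}
\on^2\tau(Z,Z)&=\alpha w_\sigma+O(E),\\
\on^2w(Z,Z)&=\tfrac\alpha2w_\sigma+w_{\sigma\sigma}(Z\sigma)^2+O(E),\\
\delta\,\overline\Delta\Psi&=-\alpha\delta w_{\sigma\sigma}+O(E).
\end{align*}
Since $w_{\sigma\sigma}\leq0$, we obtain
\begin{equation}\label{Q}
\mathcal Q\geq\alpha\big(\tfrac12w_\sigma-\delta w_{\sigma\sigma}\big)-CE .
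\end{equation}

For $\theta<0$ put $D=\sigma+|\theta|^{15}$ and $J=|\theta|^3D^{2/3}\geq|\theta|^{13}$. Then
\[w_\sigma=-\tfrac53J-2B\sigma,\qquad w_{\sigma\sigma}=-\tfrac{10}9J/D-2B .\]
Each $\theta$ derivative of $|\theta|^3D^{5/3}$ or of $J$ costs at most a factor $C/|\theta|$. So $w_\theta=-\frac12|\theta|^{15}+o(D)$, $w_{\theta\theta}=o(J+D)$ and $w_{\theta\sigma}=o(1)$. Also $w_\sigma^2=o(D)$. Hence $\delta=(1+o(1))D$ and $E\leq2D+o(J)$. As $\frac{10}9-\frac56>\frac14$, \eqref{Q} gives
\[\mathcal Q\geq\alpha\big(\tfrac14J+\tfrac12BD\big)-CD-o(J)\geq2\delta\]
for large $B$.

For $\theta\geq0$ put $J=\theta^{13}$. Then $w_\sigma=J-2B\sigma$ and $w_{\sigma\sigma}=-2B$, while $\delta$ and $E$ both equal $\sigma+o(J+\sigma)$. So for large $B$,
\[\mathcal Q\geq\alpha\big(\tfrac12J+B\sigma\big)-C\sigma-o(J+\sigma)\geq2\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
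\emph{Step 1: the initial data.} Assume $o^0=0$. Fix an optical function $\tau$ at $o$ and let $f=\tau-\theta\sigma^{3/2}$. Then $-|\on f|^2=(1+o(1))\sigma$, so $-\on f$ is future causal in a neighbourhood of $o$. Let $\varphi$ be a cutoff supported there and equal to $1$ near $o$. For small $\eta>0$ the functions $f_\pm=x^0\pm\eta(2\varphi-1)$ are temporal. The function
\[f^*=\min\{\max\{f,f_-\},f_+\}\]
equals $f$ near $o$ and equals $f_+$ where $\varphi\leq\frac12$, so we may extend it to $N$ by $f_+$. It increases strictly along $V$, and $S=\{f^*=0\}$ is a compact graph.

Replace $f$ by a smooth $C^1$ approximation of the temporal function $f+x^0/j$, and replace $\max$ and $\min$ by their usual smooth regularisations, whose gradients are convex combinations of the given ones. Letting $j\to\infty$, we see that $f^*$ is a locally uniform limit of smooth temporal functions. By Lemma \ref{temporal}, the preimage under $f^*$ of any open interval contains a compatible slice.

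Given $\beta>0$, take such slices in $\{\beta/4<\pm f^*<\beta/2\}$ and use their flows as comparison solutions. This gives $t_\beta>0$ such that every flow starting in $\{|f^*|<\beta/4\}$ stays in $\{|f^*|<\beta\}$ for $t\leq t_\beta$, as long as it exists.

\emph{Step 2: two comparison functions.} Let $\Gamma\subset\Si$ be the integral curve of $L$ through $o$, parametrised by $\theta$. Near $o$ it is a future null curve in $S$. Put $o_\pm=\Gamma(\pm\theta_0)$ with $\theta_0>0$ small.

Let $\tilde\tau$ be the optical function at $o_-$ which equals $\tau-\|x-o_-\|^2$ on $\Si\cap\{x^0=o_-^0\}$ and has the same differential as $\tau$ at $o_-$. On $\Si$, the function $\tau-\tilde\tau$ is constant along the integral curves of $\n^\Si(\tau+\tilde\tau)$. So it is nonnegative, and it vanishes only on the integral curve through $o_-$. There the two gradients agree, so this curve is $\Gamma$.

Let $\tilde\theta$, $\tilde\sigma\simeq\sigma$ and $\Psi$ be built from $\tilde\tau$ as in \eqref{w}. On $S$ near $o_-$ we have $\tau\leq-\frac12\theta_0\sigma^{3/2}$, and hence
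\[\Psi\leq-(\tau-\tilde\tau)-\tfrac12\theta_0\sigma^{3/2}-\tfrac1{64}\tilde\theta^{16}+C\sigma^{5/3}.\]
Thus $o_-$ has a compact neighbourhood $O$ in $N$ in which Lemma \ref{push} applies, $V\Psi>0$, and $\Psi<0$ on $S\setminus\{o_-\}$. Note that $\Psi(o_-)=0$. The construction of $f$ is symmetric under reversal of the time orientation, which changes the signs of $\tau$, $\theta$ and $f$. So there is a time reversed comparison function at $o_+$.

\emph{Step 3: the singularity.} Choose $\beta$ so small that $\Psi<0$ on $\partial O\cap\{|f^*|\leq\beta\}$, where $\partial O$ is the boundary relative to $N$. We also require that the part of the integral curve of $V$ through $o_-$ in $\{|f^*|\leq\beta\}$ lies in $O$. Let $t_1=\min(\e,t_\beta)$. Choose a compatible slice $M_0\subset\{|f^*|<\beta/4\}$ so close to $S$ that $\Psi<t_1$ on $M_0\cap O$. Impose the corresponding requirements at $o_+$ as well.

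Suppose the flow exists on $[0,t_1]$. By Lemma \ref{push}, the maximum of $\Psi+t$ over the part of the flow in $O$ is attained at $t=0$ or on $\partial O$. It is therefore less than $t_1$. So $\Psi<0$ on $M_{t_1}\cap O$, which shows that $o_-$ lies above $M_{t_1}$. Symmetrically, $o_+$ lies below $M_{t_1}$. This is impossible, because $\Gamma$ is a future causal curve from $o_-$ to $o_+$.

Hence $T\leq t_1$. The flow stays in the compact set $\{|f^*|\leq\beta\}$, so $\|\nu\|$ is unbounded by Proposition \ref{standard}.
\end{proof}

\section{Convergence and stability}\label{CT}

We return to Condition \ref{NC}, so that $T=\infty$. The uniform bounds in Theorem \ref{main}(iii) follow from Propositions \ref{standard} and \ref{grad}. The next lemma gives the alternative stated there.

\begin{lemma}\label{subconv}
Suppose $t_i\to\infty$ and the slices $M_{t_i-1}$ lie in a fixed compact set. Then $\Vol(M_t)$ increases to a finite value $\mathcal V_\infty$, and a subsequence of $M_{t_i}$ converges smoothly to a compatible maximal slice of volume $\mathcal V_\infty$.
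\end{lemma}

\begin{proof}
Take compatible slices above and below the compact set. Their flows exist for all time, so they confine $M_t$, $|t-t_i|\leq1$, to a fixed compact set. Propositions \ref{standard} and \ref{grad} then bound all derivatives for $|t-t_i|\leq\frac12$. In particular the volume is bounded. So $\int_0^\infty\int_{M_t}H^2<\infty$ by \eqref{evol}, and $H\to0$ on $M_{t_i}$.
\end{proof}

We call any slice obtained in this way a \emph{limit}. For full convergence we use Simon's method \cite{Si}. The argument in nullity one follows an idea of Hale and Raugel \cite{HR}.

\begin{lemma}\label{conv}
If $M_\infty$ is a limit, and either $\Si$ is analytic or $M_\infty$ has nullity at most one, then $M_t\to M_\infty$ smoothly.
\end{lemma}

\begin{proof}
Parametrise a neighbourhood of $M_\infty$ by $\Theta(x,s)$, obtained by patching the flow of $V$ near $\partial M_\infty$ with $x+se_0$, using a cutoff in $x\in M_\infty$. If $\Si$ is analytic then so is $V$ near $\Si$, and $\Theta$ is analytic in $s$. Nearby compatible slices are graphs of small functions in $Y=\{u\in C^{2,\alpha}(M_\infty):\n_\mu u=0\}$.

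Let $\mathcal V(u)$ be the volume and $\mathcal M(u)$ its $L^2$ gradient, which is a positive multiple of $H$. The flow is $u_t=q\,\mathcal M(u)$ with $q\simeq1$. The operator $d\mathcal M(0)$ is elliptic and self-adjoint, and its kernel $\mathcal K$ is isomorphic to the solution space of \eqref{Jacobi}. Let $\Pi$ be the $L^2$ projection to $\mathcal K$.

By the Schauder and $L^2$ estimates for the Neumann problem, $\mathcal M+\Pi:Y\to C^\alpha$ has a local inverse $\mathcal G$ near $0$, which is also Lipschitz from $L^2$ to $W^{2,2}$. Put $\mathcal E=\mathcal V\circ\mathcal G|_{\mathcal K}$. Since $u=\mathcal G(\mathcal M(u)+\Pi u)$, we have $\|u-\mathcal G(\Pi u)\|_{W^{2,2}}\leq C\|\mathcal M(u)\|_{L^2}$. So $\|\mathcal M\|_{L^2}\leq C\|\mathcal M(u)\|_{L^2}$ on the segment from $u$ to $\mathcal G(\Pi u)$, and
\[|\mathcal V(u)-\mathcal E(\Pi u)|\leq C\|\mathcal M(u)\|_{L^2}^2,\qquad|d\mathcal E(\Pi u)|\leq C\|\mathcal M(u)\|_{L^2}.\]

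Let $u_*$ be a small limit, and suppose that $\mathcal E$ is analytic near $\Pi u_*$. The \L ojasiewicz inequality for $\mathcal E$ then gives $\vartheta\in(0,\frac12]$ with $|\mathcal V(u)-\mathcal V_\infty|^{1-\vartheta}\leq C\|\mathcal M(u)\|_{L^2}$ near $u_*$. While the flow is in this neighbourhood,
\[\|u_t\|_{L^2}\leq-C\tfrac d{dt}\big(\mathcal V_\infty-\mathcal V(u)\big)^\vartheta ,\]
and all derivatives of $u$ are bounded by Propositions \ref{standard} and \ref{grad}. Start at a late time of the sequence defining $u_*$. By interpolation the flow never leaves the neighbourhood, and it converges smoothly to $u_*$. If $\Si$ is analytic then so is $\mathcal E$, and we take $u_*=0$.

Now let $\dim\mathcal K\leq1$ and $u(t_i)\to0$, and suppose that the flow does not converge to $M_\infty$. For small $\e$ there are first times $s_i>t_i$ with $\|u(s_i)\|_Y=\e$. Lemma \ref{subconv} gives a limit $u_1\neq0$ along these times. As $u_1=\mathcal G(\Pi u_1)$, we have $\Pi u_1\neq0$. For large $i$, any given $a$ strictly between $0$ and $\Pi u_1$ is a value of $\Pi u(t)$ on $[t_i,s_i]$. By Lemma \ref{subconv} again, $\mathcal G(a)$ is a limit, so $\mathcal E(a)=\mathcal V_\infty$. Thus $\mathcal E$ is constant on this interval. By the previous paragraph the flow converges to $\mathcal G(\frac12\Pi u_1)\neq0$, contradicting $u(t_i)\to0$.
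\end{proof}

Finally, any solution of \eqref{Jacobi} on $M_\infty$ satisfies
\[\int_{M_\infty}\big(|\n\phi|^2+|A|^2\phi^2\big)+\int_{\partial M_\infty}A^\Si(\nu,\nu)\phi^2=0 .\]
If $A^\Si(\nu,\nu)\geq0$ on $\partial M_\infty$, then $\phi$ is constant and the nullity is at most one. This completes the proof of Theorem \ref{main}.

\end{document}
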